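\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem{rema}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\Len}{\mathcal L}
\newcommand{\Gr}{\mathcal G}
\newcommand{\eps}{\epsilon}

\title{Optimal rates for the perimeter of pixelated excursion sets\\ of planar random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how accurately the perimeter of an excursion set of a planar random field can be recovered, within a square, from a binary image of pixel width $\eps$. For fields with $C^2$ sample paths, Cotsakis, Di~Bernardino and Opitz obtained the rate $\eps^{2/3}$. We construct a multiscale estimator whose error is almost surely $O(\eps)$ under their hypotheses, and show that those hypotheses allow nothing better. If the field and its gradient have a bounded joint density, the error is of order $\eps^{4/3}$ in probability. If the field is also stationary, with H\"older smoothness $\beta\ge2$, it is of order $\eps^{2\beta/(\beta+1)}$. We prove that this is the minimax rate for every $\beta\geq 2$. The upper bounds use neither Gaussianity nor isotropy. Under a moment condition, on a domain of side proportional to $n$, the estimator inherits the Central Limit Theorem of the true perimeter as soon as $n\eps_n^{2\beta/(\beta+1)}\to0$, with no condition on the reach of the excursion set.
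\end{abstract}

\section{Introduction}

A random field is often seen only through the region where it exceeds a threshold. In the plane, this excursion set is commonly summarized by its area, its perimeter and its Euler characteristic, which are, up to normalization, its Lipschitz--Killing curvatures \citep{adler}. Their fluctuations on large domains are well understood for many models \citep{iribarren,kratz}. Those results concern the continuous set, whereas the data usually form a black-and-white image on a square grid, whose spacing we denote by $\eps$.

The perimeter is sensitive to this discretization. Counting the edges between pixels of different colors overestimates it by a factor which, for isotropic fields, tends on average to $4/\pi$ \citep{bierme}; see \citet{cdd} for general tessellations. The work closest to ours is \citet{cdo}. These authors divide the image into blocks of $m\times m$ pixels and replace the boundary in each block by a segment. For $m\asymp\eps^{-2/3}$, their Theorem~1 gives almost sure convergence at the rate $\eps^{2/3}$, for possibly anisotropic $C^2$ fields. Their Theorem~2 is a Central Limit Theorem on squares of side proportional to $n$. It needs $\eps_n=o(n^{-3/2})$ and a further, implicit condition on the reach of the excursion set, and they ask for a more explicit constraint.

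Sharper estimates exist in two neighboring settings. In digital geometry, the perimeter of a convex shape can be estimated to within $O(\eps)$; see \citet{coeurjolly}, and \citet{lequentrec} for nonconvex curves. The exponent $4/3$ governs the approximation of a disc by the convex hull of its grid points \citep{barany}, and it appears for smooth convex shapes, conditionally on an experimentally supported claim, in \citet{lachaud}. In nonparametric statistics, $N$ \emph{randomly placed} labels determine a boundary of smoothness $\beta$ at the rate $N^{-\beta/(\beta+1)}$, while a regular grid only gives $N^{-1/2}$ in the worst case \citep{korostelev,mammen}. Perimeter estimation under random sampling is studied by \citet{kim} and \citet{arias}.

We determine the optimal rate for the perimeter of an excursion set observed on a fixed regular grid. Under the hypotheses of \citet{cdo} it is $\eps$ (Theorem~\ref{thm:as}). Once the field and its gradient have a bounded joint density, it is $\eps^{4/3}$ for $C^2$ fields and $\eps^{2\beta/(\beta+1)}$ for stationary fields of smoothness $\beta$ (Theorems~\ref{thm:main} and~\ref{thm:lower}). Since there are $N\asymp\eps^{-2}$ pixels, the randomness of the field makes the grid locate the boundary as accurately as a random design. We also bound the mean error on large domains, which yields a Central Limit Theorem under an explicit condition on $\eps_n$ (Theorem~\ref{thm:L1} and Corollary~\ref{cor:clt}).

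The main step is to show that thin strips along the level curve usually contain grid points, although the curvature may vanish and may depend on the slope in any way. We start from the Fourier formula of \citet{kendall} for the variance of a lattice point count, used for thin annuli by \citet{colzani}, and we control all possible curvatures at once by a maximal function. For $C^2$ fields the flatness theorem suffices, as in \citet{barany}. The comparison of lengths by the divergence theorem, and the use of invisible bumps in lower bounds, are classical.

Section~\ref{sec:defs} gives the hypotheses and the estimator. Section~\ref{sec:results} states the results, first for a fixed domain and then for a growing one, and Section~\ref{sec:examples} applies them to Gaussian models. The proofs are in Section~\ref{sec:proofs}, and a discussion closes the paper.

\section{Definitions and Notation}\label{sec:defs}

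We write $\nu$ for area, $\Ha$ for length, $|\cdot|$ for the Euclidean norm, and $X_1,X_2$ for the partial derivatives of a field $X$. For $\gamma=j+\gamma'$, with $j\geq0$ an integer and $\gamma'\in(0,1]$, let $\|f\|_{\gamma,S}$ be the maximum of the supremum norms on $S$ of $f,Df,\dots,D^jf$ and of the $\gamma'$-H\"older seminorm of $D^jf$. Throughout, $\beta\ge2$ is a real number, $k$ is the largest integer strictly smaller than $\beta$, and
\[
r:=\frac{2\beta}{\beta+1}\in[4/3,2).
\]

\begin{defi}
Let $T:=[-t,t]^2$ and $u\in\R$. The excursion set is $E_X(u):=\{s\in\R^2:X(s)\ge u\}$, and its perimeter in $T$ is $P_X^T(u):=\Ha\big(T\cap\partial E_X(u)\big)$.
\end{defi}

\begin{assu}\label{a:smooth}
The sample paths of $X$ are $C^2$, and $\|X\|_{\beta,S}<\infty$ for every square $S$.
\end{assu}

\begin{assu}\label{a:reg}
Almost surely, $\nabla X\ne0$ on $T\cap\{X=u\}$, and the derivative of $X$ along each side of $T$ is nonzero at the points of that side where $X=u$.
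\end{assu}

For $\beta=2$, Assumption~\ref{a:smooth} only asks for $C^2$ paths, and both assumptions follow from Assumptions~1 and~2 of \citet{cdo}. The next one is used for rates faster than $\eps$. It implies Assumption~\ref{a:reg}; see \eqref{eq:omega} below.

\begin{assu}\label{a:dens}
There is $L<\infty$ such that, for every $s$, the vector $(X(s),\nabla X(s))$ has a density bounded by $L$. If $\beta>2$, the field is also stationary.
\end{assu}

The last assumption is needed only for growing domains.

\begin{assu}\label{a:mom}
For every $p\geq1$, $\ \sup_{z\in\R^2}\E\|X\|_{\beta,z+[-3,3]^2}^p<\infty$.
\end{assu}

\subsection{The observed image}

As in \citet{cdo}, the vertices of $T$ are sampling locations. We thus consider only those $\eps\in(0,1)$ for which $2t/\eps$ is an integer, and set
\[
\mathbb L:=(-t,-t)+\eps\Z^2,\qquad \Gr:=\mathbb L\cap T .
\]
The \emph{image} is the array $(\I{X(s)\ge u})_{s\in\Gr}$. An \emph{estimator} is any real function of the image. In the lower bounds it may also depend on the law of $X$.

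\subsection{Construction of the estimator}

We look for a smooth curve that separates the black points from the white ones, and we pass to a smaller scale wherever there is none.

\begin{defi}
A \emph{window} is a pair $w=(h,z)$ with $h\in\{1,\frac12,\frac14,\dots\}$ and $z\in h\Z^2$. It carries the squares $S:=z+[-h,h]^2$ and $S^*:=z+[-2h,2h]^2$, and the tent function
\[
\phi_w(s):=(1-|s_1-z_1|/h)_+\,(1-|s_2-z_2|/h)_+ .
\]
Its \emph{children} are $w_e:=(h/2,z+he/2)$, for $e\in\{-1,0,1\}^2$, with coefficients $c_e:=2^{-|e_1|-|e_2|}$.
\end{defi}

The tents with $h=1$ sum to one, and $\phi_w=\sum_ec_e\phi_{w_e}$. The coefficients that a window with $h<1$ receives from its parents also sum to one. Windows for which $S\cap T=\emptyset$ contribute zero to all the lengths below, and we discard them.

\begin{defi}\label{def:adm}
A function $g:S^*\to\R$ is \emph{admissible} for $w$ if
\begin{enumerate}
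\item[(a)] $\|\nabla g(z+h\,\cdot)-\mathbf n\|_{\beta-1,[-2,2]^2}\le1/100$ for some unit vector $\mathbf n$;
\item[(b)] on the intersection of $S^*$ with each side of $T$, $g$ is strictly monotone or has no zero.
\end{enumerate}
It is \emph{compatible} if, in addition, $g(s)\ge0\iff X(s)\ge u$ for all $s\in\Gr\cap S^*$. We put
\[
\Len(g,w):=\int_{T\cap\{g=0\}}\phi_w\dd\Ha .
\]
\end{defi}

A function that is admissible, or compatible, for $w$ remains so for the children of $w$.

\begin{defi}\label{def:est}
Set $\hat\Len(w):=0$ if $h<8\eps$. If $h\ge8\eps$, set
\[
\hat\Len(w):=\begin{cases}
\inf\{\Len(g,w):g\text{ compatible}\}&\text{if a compatible function exists},\\
\sum_ec_e\hat\Len(w_e)&\text{otherwise}.
\end{cases}
\]
The estimator is $\hat P_\beta(\eps;T,u):=\sum_{z\in\Z^2}\hat\Len(1,z)$.
\end{defi}

It depends only on the image and on $\beta$. The infimum just fixes a choice: the proofs apply to $\Len(g,w)$ for any compatible $g$. We abbreviate $\hat P_\beta(\eps;T,u)$ and $P_X^T(u)$ to $\hat P_\beta$ and $P$.

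\section{Main Results}\label{sec:results}

All the statements of this section are proved in Section~\ref{sec:proofs}.

\subsection{Fixed domain and decreasing pixel width}

We begin with no hypothesis on the distribution of the field.

\begin{theo}\label{thm:as}
Under Assumptions~\ref{a:smooth} and~\ref{a:reg}, there is an almost surely finite random variable $Z$ such that $|\hat P_\beta-P|\le Z\eps$ for all $\eps$. Conversely, there are a smooth field satisfying these assumptions and $c>0$ such that $\P(|\tilde P-P|\ge c\eps)\ge c$ for every $\eps$ and every estimator $\tilde P$.
\end{theo}

\begin{rema}
The gain over \citet{cdo} requires a different estimator, or at least a different block size. Take $X(s)=s_2-s_1$ and $u=0$. Each diagonal block of their estimator, together with the block below it, contributes $\eps(\sqrt{m^2+(m-1)^2}+1)\ge\eps(\sqrt2\,m+1-1/\sqrt2)$, against a true length of $\sqrt2\,m\eps$. The total error is thus at least $(2-\sqrt2)t/m-O(\eps)$, which has order $\eps^{2/3}$ for their choice of $m$.
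\end{rema}

The obstruction in Theorem~\ref{thm:as} is a straight boundary of rational slope. When the slope is random, the image locates the boundary to much less than a pixel. The following is our main result.

\begin{theo}\label{thm:main}
Under Assumptions~\ref{a:smooth} and~\ref{a:dens},
\[
\hat P_\beta(\eps;T,u)-P_X^T(u)=O_\P\big(\eps^{2\beta/(\beta+1)}\big),\qquad\eps\to0 .
\]
This holds uniformly over any family of fields with a common $L$ whose norms $\|X\|_{\beta,[-t-3,t+3]^2}$ are tight. Moreover, if $\eps_n\to0$, $a_n>0$ and $\sum_n1/a_n<\infty$, then the error at $\eps_n$ is almost surely $o(a_n\eps_n^r)$.
\end{theo}

In particular, the rate $\eps^{4/3}$ holds for all $C^2$ fields with a bounded joint density, stationary or not. The next theorem shows that the rate is minimax for each $\beta$, and gives lower bounds for individual Gaussian fields.

\begin{theo}\label{thm:lower}
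In each of the following cases there is $c>0$ such that, for all small $\eps$ and every estimator $\tilde P$,
\[
\P\big(|\tilde P-P_X^T(u)|\ge c\,\eps^{\rho}\big)\ge c .
\]
\begin{enumerate}
\item[(i)] $\beta\ge2$, $\rho=r$, and $X=X^\eps$ is a suitable stationary field satisfying Assumptions~\ref{a:smooth}--\ref{a:mom} with bounds independent of $\eps$.
\item[(ii)] $\beta>2$, $\rho=r$, and $X$ is any $C^2$ stationary Gaussian field whose spectral density is bounded below by a positive multiple of $(1+|\omega|^2)^{-\beta-1}$.
\item[(iii)] $\rho=2$, and $X$ is any $C^2$ stationary Gaussian field with a nonzero spectral density.
\end{enumerate}
\end{theo}

\subsection{Growing domain and decreasing pixel width}

On a large domain the field has nearly critical points at level $u$, and the reach of the excursion set becomes small. The subdivision in Definition~\ref{def:est} confines their effect to small windows.

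\begin{theo}\label{thm:L1}
Under Assumptions~\ref{a:smooth}, \ref{a:dens} and~\ref{a:mom}, there is a constant $C$, independent of $t$ and $\eps$, such that
\[
\E\big|\hat P_\beta(\eps;T,u)-P_X^T(u)\big|\le C\big((1+t)^2\eps^{r}+(1+t)\eps\big).
\]
\end{theo}

Let $T_n:=nT$. For a vector of levels $\mathbf u$, the perimeter and its estimator are understood coordinatewise.

\begin{coro}\label{cor:clt}
Let Assumptions~\ref{a:smooth}, \ref{a:dens} and~\ref{a:mom} hold, and suppose that $n\eps_n^{2\beta/(\beta+1)}\to0$. If $\big(P_X^{T_n}(\mathbf u)-\E P_X^{T_n}(\mathbf u)\big)/\sqrt{\nu(T_n)}$ converges in law to $\mathcal N(\mathbf 0,\Sigma)$, then
\[
\frac{\hat P_\beta(\eps_n;T_n,\mathbf u)-\E P_X^{T_n}(\mathbf u)}{\sqrt{\nu(T_n)}}\ \xrightarrow{\ \mathrm d\ }\ \mathcal N(\mathbf 0,\Sigma).
\]
\end{coro}

\begin{rema}
For $C^2$ fields the condition is $\eps_n=o(n^{-3/4})$. It replaces both the condition $\eps_n=o(n^{-3/2})$ and the reach condition of \citet[Theorem~2]{cdo}. The price is Assumption~\ref{a:mom}, which that paper does not make. For stationary Gaussian fields it follows from Assumption~\ref{a:smooth} and Fernique's theorem.
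\end{rema}

\section{Examples}\label{sec:examples}

A $C^2$ stationary Gaussian field with a nonzero spectral density has a nondegenerate vector $(X(s),\nabla X(s))$, and so satisfies Assumption~\ref{a:dens}. We consider the two models simulated in \citet{cdo}. Each may be composed with an invertible linear map to make it anisotropic.

\begin{exam}
A Mat\'ern field with parameter $\alpha>2$ has spectral density comparable to $(1+|\omega|^2)^{-\alpha-1}$, and satisfies Assumption~\ref{a:smooth} for every $\beta\in[2,\alpha)$. By Theorems~\ref{thm:main} and~\ref{thm:lower}(ii), every exponent below $2\alpha/(\alpha+1)$ is attained and no larger one is. For the value $\alpha=5/2$ used in \citet{cdo}, the critical exponent is $10/7$, and Corollary~\ref{cor:clt} allows $\eps_n\asymp n^{-a}$ for any $a>7/10$.
\end{exam}

\begin{exam}
The field with covariance $\exp(-|s|^2)$ satisfies Assumption~\ref{a:smooth} for every $\beta$. Every exponent below $2$ is attained, and Theorem~\ref{thm:lower}(iii) excludes any exponent above $2$. Corollary~\ref{cor:clt} allows any $a>1/2$.
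\end{exam}

\section{Proofs}\label{sec:proofs}

Replacing $X$ by $X-u$, we take $u=0$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\beta$. We fix $\vartheta\in(3/4,1)$ such that $\vartheta^2(1+1/\beta)>1$.

An admissible $g$ satisfies $|\nabla g-\mathbf n|\le1/100$, and $\nabla g$ is $(100h)^{-1}$-Lipschitz. Its level sets are graphs of small slope over the line $\mathbf n^\perp$, so
\begin{equation}\label{eq:basic}
\Len(g,w)\le Ch,\qquad \nu\big(S\cap\{|g|\le\delta\}\big)\le C\delta h\quad(\delta>0).
\end{equation}
We first compare two compatible functions.

\begin{lemm}\label{lem:compare}
Let $h\ge8\eps$, let $g$ and $g_0$ be compatible for $w$, and let $A$ be the set of points of $S\cap T$ that belong to exactly one of $\{g\ge0\}$ and $\{g_0\ge0\}$. Then $|g_0|\le4\eps$ on $A$, and
\begin{equation}\label{eq:compare}
|\Len(g,w)-\Len(g_0,w)|\le Ch^{-1}\nu(A)+\Ha(A\cap\partial T)\le C\eps .
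\end{equation}
\end{lemm}

\begin{proof}
Let $s\in A$, and suppose that $g(s)\ge0>g_0(s)$. Move from $s$ in the direction $\mathbf n$ attached to $g$, stopping at distance $2\eps$ or on $\partial T$. If we stop on $\partial T$, then by Definition~\ref{def:adm}(b) one of the two adjacent grid points on that side has $g\ge0$. Otherwise we stop at a point where $g\ge1.98\eps$, and the nearest point of $\Gr$ has $g\geq0$. In both cases some $s'\in\Gr$ within $3\eps$ of $s$ has $g(s')\ge0$, and hence $g_0(s')\ge0$. Therefore $|g_0(s)|\le4\eps$. If $g(s)<0\le g_0(s)$, use the direction $-\mathbf n$.

The vector field $V:=\phi_w\nabla g/|\nabla g|$ is Lipschitz and vanishes on $\partial S$. It satisfies $|V|\le\phi_w$ and $|\operatorname{div}V|\le C/h$. With $\mathbf n_T$ the outer normal of $T$, the divergence theorem gives, for $f\in\{g,g_0\}$,
\[
\int_{S\cap T\cap\{f=0\}}V\cdot\frac{\nabla f}{|\nabla f|}\dd\Ha
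=-\int_{S\cap T\cap\{f\ge0\}}\operatorname{div}V\dd\nu+\int_{S\cap\partial T\cap\{f\ge0\}}V\cdot\mathbf n_T\dd\Ha .
\]
The left side equals $\Len(g,w)$ for $f=g$, and is at most $\Len(g_0,w)$ for $f=g_0$. Subtracting, and then exchanging $g$ and $g_0$, we get the first inequality in \eqref{eq:compare}.

By \eqref{eq:basic}, $\nu(A)\le C\eps h$. Along a side of $T$, each of $g$ and $g_0$ changes sign at most once, and their signs agree at the grid points. So $A$ meets that side in at most two grid intervals. This gives the second inequality.
\end{proof}

\begin{defi}
A window is \emph{empty} if $X$ has no zero in $S^*$. It is \emph{good} if it is empty or if $X/|\nabla X(z)|$ is defined and admissible, and \emph{bad} otherwise. It is \emph{active} if $h=1$ or if it has a bad parent.
\end{defi}

These notions do not involve $\eps$. In a nonempty good window we put $g_0:=X/|\nabla X(z)|$. In an empty one we put $g_0(s):=\pm(10h+s_1-z_1)$, with the sign of $X$. In both cases $g_0$ is compatible, and $\Len(g_0,w)$ equals
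\[
\Len(w):=\int_{T\cap\partial E_X(0)}\phi_w\dd\Ha .
\]
Since $h\le1$ and $\beta\ge2$, we have $\|\nabla X(z+h\,\cdot)-\nabla X(z)\|_{\beta-1,[-2,2]^2}\le Ch\|X\|_{\beta,S^*}$. Hence, in a bad window, $X$ vanishes somewhere in $S^*$ and
\begin{equation}\label{eq:bad}
\begin{gathered}
\text{either }\ |\nabla X(z)|\le Ch\|X\|_{\beta,S^*},\\
\text{or the derivative of $X$ along a side of $T$ vanishes at a point of that side in $S^*$.}
\end{gathered}
\end{equation}

Let $D(w)$ be the supremum of $|\hat\Len(w)-\Len(w)|$ and of the numbers $|\Len(g,w)-\Len(w)|$ with $g$ compatible.

\begin{lemm}\label{lem:tree}
Under Assumptions~\ref{a:smooth} and~\ref{a:reg}, almost surely there are finitely many active windows, and
\begin{equation}\label{eq:tree}
|\hat P_\beta-P|\le\sum_{w\text{ active and good}}D(w).
\end{equation}
In a good window, $D(w)\le C\min(h,\eps)$. If also $h\ge8\eps$, then $D(w)=\sup_g|\Len(g,w)-\Len(g_0,w)|$, the supremum being over compatible $g$, and this is zero if $w$ is empty.
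\end{lemm}

\begin{proof}
If there were bad windows with arbitrarily small $h$, then by \eqref{eq:bad} their centers would accumulate at a point of $T$ violating Assumption~\ref{a:reg}. This proves finiteness.

Both $\Len(w)$ and $\Len(g,w)$ satisfy the refinement relation of the tents, and compatibility passes to children. Also, $\hat\Len(w)$ is either an infimum of numbers $\Len(g,w)$ or equal to $\sum_ec_e\hat\Len(w_e)$; the latter includes the case $h<8\eps$. Thus $D(w)\le\sum_ec_eD(w_e)$ for every window. Start from $|\hat P_\beta-P|\le\sum_zD(1,z)$, and apply this inequality to the bad windows, one scale after another. The process terminates. By induction, each window receives a total weight of at most one, and only active windows receive any. This proves \eqref{eq:tree}.

Let $w$ be good. If $h<8\eps$, then $D(w)\le Ch$ by \eqref{eq:basic}. If $h\ge8\eps$, the compatible function $g_0$ shows that $\hat\Len(w)$ is given by the infimum, and Lemma~\ref{lem:compare} applies. In an empty window $|g_0|>4\eps$ on $S$, so $A=\emptyset$.
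\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
By Lemma~\ref{lem:tree}, we may take for $Z$ a constant times the number of active windows.

For the converse, let $X(s)=s_1+s_2-\xi$ with $\xi$ standard normal. For $\xi\in[0,2t]$ we have $P=\sqrt2(2t-\xi)$. The image is constant while $\xi$ ranges over an interval $(j\eps,(j+1)\eps)$. On at least half of each such interval in $[0,2t]$, any estimator is therefore in error by $\eps/4$ or more. The density of $\xi$ is bounded below on $[0,2t]$, and the claim follows.
\end{proof}

The next lemma is the arithmetic input. Its point is that the bound depends on the polynomial only through its slope at one point.

\begin{lemm}\label{lem:strip}
Let $0<\eta\le1\le\eta N$, and let $J\subset[-N,N]$ be an interval of length $N/(4k+4)$. For a polynomial $p$ of degree at most $k$, put $\Sigma_p:=\{(x,y):x\in J,\ 0<y-p(x)<\eta\}$.
\begin{enumerate}
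\item[(a)] There is a Borel function $\Psi:[-2,2]\to[0,1]$ with $\int_{-2}^2\Psi\le C(\eta N)^{-\vartheta}$ such that, for $U$ uniform on $[0,1)^2$ and every $p$ with $|p'(0)|\le2$,
\[
\P\big(\Sigma_p\cap(\Z^2+U)=\emptyset\big)\le\Psi(p'(0)).
\]
\item[(b)] If $k=1$, the set of slopes $p'(0)\in[-2,2]$ for which some $\Sigma_p$ misses some translate of $\Z^2$ is contained in a set of measure at most $C/(\eta N)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Put $b:=p'(0)$ and $v:=N\max_{[-N,N]}|p''|$, so that $|p'-b|\le v$ on $[-N,N]$. By equivalence of norms on polynomials of bounded degree, $\max_J|p''|\ge cv/N$ and $|p'''|\le Cv/N^2$ on $J$. Hence $J$ contains an interval $J'$ of length at least $cN$ on which $|p''|\ge cv/N$. In particular $p'$ is monotone on $J'$.

Let $W$ count the points of $\Z^2+U$ in the part of $\Sigma_p$ above $J'$. Then $\E W\ge c\eta N$. Put $\chi_j:=\min(\eta,1/|j|)$. Parseval's identity gives
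\[
\operatorname{Var}W\le\eta^2+\sum_{j\ne0}\sum_{a\in\Z}\chi_j^2|I_{a,j}|^2,\qquad
I_{a,j}:=\int_{J'}e^{-2\pi i(ax+jp(x))}\dd x,
\]
where $\eta^2$ bounds the nonzero frequencies with $j=0$.

Van der Corput's lemma \citep[Chapter~VIII]{stein} states that $|\int e^{i\varphi}|$ over an interval is at most $C\lambda^{-1/2}$ if $|\varphi''|\ge\lambda$, and at most $C/\lambda$ if $\varphi'$ is monotone and $|\varphi'|\ge\lambda$. Let $y:=b+a/j$ and $\sigma:=\max\{v,1/(N|j|)\}$. The first estimate and the trivial bound give $|I_{a,j}|^2\le CN/(|j|\sigma)$. If $|y|>2\sigma$, then $|a+jp'|\ge|jy|/2$ on $J'$, and the second estimate gives $|I_{a,j}|^2\le C/(jy)^2\le CN\sigma/(|j|y^2)$. Writing $\Pi_\sigma(y):=\sigma/(\sigma^2+y^2)$ for $\sigma>0$, we obtain in all cases
\[
|I_{a,j}|^2\le\frac{CN}{|j|}\,\Pi_\sigma(b+a/j).
\]
Here $\sigma$ is either $1/(N|j|)$ or the number $v$, which does not depend on $j$.

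Consider the $1$-periodic measure $\mu:=\sum_{j\ge1}\sum_{a\in\Z}j^{-1}\chi_j^2\,\delta_{a/j}$. Its mass per period is $\sum_{j\ge1}\chi_j^2\le3\eta$. We have shown that $\operatorname{Var}W\le C\eta N\,\Phi(b)$, where
\[
\Phi(b):=1+\frac1\eta\sup_{v'>0}(\Pi_{v'}*\mu)(b)+\frac1\eta\sum_{j\ge1}\sum_{a\in\Z}\frac{\chi_j^2}{j}\,\Pi_{1/(Nj)}(b-a/j).
\]
The function $\Phi$ does not depend on $p$. Its last term has integral at most $3\pi$ over a period. The supremum in the middle term is at most $\pi$ times the Hardy--Littlewood maximal function of $\mu$. By the weak-type $(1,1)$ inequality on the circle, the set $\{b\in[-2,2]:\Phi(b)>\lambda\}$ has measure at most $C/\lambda$ for every $\lambda>0$. Thus $\int_{-2}^2\Phi^\vartheta\le C$. By Chebyshev's inequality,
\[
\P(W=0)\le\Psi(b):=\min\{1,C\Phi(b)/(\eta N)\}\le\big(C\Phi(b)/(\eta N)\big)^\vartheta,
\]
which proves (a).

(b) We use the planar flatness theorem \citep{hurkens}: if a convex body has no point of $\Z^2$ in its interior, then some nonzero integer linear form varies by at most $1+2/\sqrt3<3$ on it. For a parallelogram $\Sigma_p$ of slope $b$, this gives $(a,j)\in\Z^2\setminus\{0\}$ with
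\[
|a+jb|\,N/8+|j|\eta\le3 .
\]
If $N\le24$, the claim is trivial. Otherwise $1\le|j|\le3/\eta$, and $jb$ is within $24/N$ of an integer. For each $j$, these $b$ form a subset of $[-2,2]$ of measure at most $C/N$. Summing over $j$ proves (b).
\end{proof}

We now attach strips to the level curves of $X$. For $h\geq\eps$, set
\[
d_*:=h(\eps/h)^{r},\qquad \mathcal D_h:=\{2^jd_*:j\ge0\}\cap(0,\eps].
\]
For $d\in\mathcal D_h$, set $\ell:=h(d/h)^{1/\beta}$ and $\kappa_d:=d\ell/\eps^2=(d/d_*)^{1+1/\beta}\geq1$. By the choice of $\vartheta$,
\begin{equation}\label{eq:sum}
\sum_{d\in\mathcal D_h}d\,\kappa_d^{-\vartheta}\le\sum_{d\in\mathcal D_h}d\,\kappa_d^{-\vartheta^2}\le Cd_* .
\end{equation}
Divide $[\ell/2,\ell]$ into $2k+2$ equal intervals, and call every second one $J_0,\dots,J_k$. The integer $M\ge4$ in the next definition is fixed in Lemma~\ref{lem:pin}.

\begin{defi}
Suppose that $X_2(s)\ne0$ and that $b(s):=-X_1(s)/X_2(s)$ lies in $[-2,2]$. Let $f_s$ be the local solution of $X(s+(x,f_s(x)))=X(s)$ with $f_s(0)=0$. Let $p_s$ be its Taylor polynomial of degree $k$ at $0$, so that $p_s'(0)=b(s)$. The \emph{strips of sign $\pm$} at $s$ are
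\[
s+\{(x,y):x\in\pm J_i,\ md<y-p_s(x)<(m+1)d\},\qquad0\le i\le k,\quad m\in\Z,\ |m|\le4M .
\]
A second family of strips is defined in the same way with the coordinates exchanged. The point $s$ has an \emph{$(h,d)$-gap} if some strip at $s$ contains no point of $\mathbb L$.
\end{defi}

In a nonempty good window we may exchange the coordinates so that $|\partial_2g_0|\ge2/3$ and $|\partial_1g_0|\le3/4$ on $S^*$. We always do so, and then use only the first family.

\begin{lemm}\label{lem:pin}
There are $M$ and $C_1\geq 20$, depending only on $\beta$, with the following property. Let $w$ be good and nonempty, with $h\ge C_1\eps$, and let $d\in\mathcal D_h$. Let $s\in z+[-3h/2,3h/2]^2$ satisfy $|g_0(s)|\le2Md$. Suppose that $s$ has no $(h,d)$-gap, and that the strips of one sign at $s$ lie in $T$. Then, for every compatible $g$, the functions $g$ and $g_0$ have the same sign at each $s'$ with $|s'-s|\le\ell$ and $|g_0(s')|\ge Md$.
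\end{lemm}

\begin{proof}
Take $s$ as the origin. By reflection, assume that $\partial_2g_0>0$ and that the strips of sign $+$ lie in $T$. The constants $C$, $C_2$, $C_3$, $C_4$ below do not depend on $M$. We choose $C_1$ last, so that $\ell/h$ and $d/\ell$ are small in terms of $M$. In particular, all the points used lie in $S^*$.

Let $y_0$ solve $g_0(0,y_0)=0$, so that $|y_0|\le3Md$, and put $q:=y_0+p_s$. Rescaling by $h$ and using the implicit function theorem, we find that $|p_s^{(j)}(0)|\le Ch^{1-j}$ for $1\le j\le k$, and that $|f_s-p_s|\le C\ell^\beta h^{1-\beta}=Cd$ on $[-\ell,\ell]$. Since $g_0(x,f_s(x))=g_0(0,0)$,
\[
g_0(x,y_0+f_s(x))=\int_0^{y_0}\big(\partial_2g_0(x,f_s(x)+y)-\partial_2g_0(0,y)\big)\dd y .
\]
This is at most $CMd\ell/h\le d$ in absolute value. Therefore
\begin{equation}\label{eq:g0}
|g_0(x,q(x))|\le C_2d\qquad(|x|\le\ell).
\end{equation}
It follows that $g_0(x,y)$ has the sign of $y-q(x)$ whenever $|y-q(x)|>2C_2d$.

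Every band $\{x\in J_i,\ y_1<y-q(x)<y_1+2d\}$ with $[y_1,y_1+2d]\subset[-Md,Md]$ contains a strip, and hence a point of $\Gr$. So, above each $J_i$ and within vertical distance $(2C_2+2)d$ of the graph of $q$, there is a grid point with $g\ge0$ and another with $g<0$. Put $G(x):=g(x,q(x))$. By the intermediate value theorem, $|G(x_i)|\le Cd$ for some $x_i\in J_i$.

By admissibility and the bounds on $p_s$, the function $G$ differs on $[-\ell,\ell]$ from its Taylor polynomial of degree $k$ by at most $C\ell^\beta h^{1-\beta}=Cd$. The $k+1$ points $x_i$ are $c\ell$-separated. Lagrange interpolation of that polynomial gives
\[
|G|\le C_3d\ \text{ on }[-\ell,\ell],\qquad|G'(0)|\le C_3d/\ell\le1/100 .
\]

Now $G'(0)=(\partial_1g+b(s)\,\partial_2g)(0,y_0)$, with $|b(s)|\le2$ and $|\nabla g|\ge0.99$. Hence $|\partial_2g(0,y_0)|\ge0.98/\sqrt5$, and so $|\partial_2g|\ge0.4$ on $S^*$. Put $C_4:=\max(2C_2,3C_3)$. If $\partial_2g$ were negative, a grid point with $C_4d<y-q(x)<(C_4+2)d$ would have $g<0<g_0$, contradicting compatibility. Thus $\partial_2g\ge0.4$, and both $g$ and $g_0$ have the sign of $y-q(x)$ wherever $|x|\le\ell$ and $|y-q(x)|>C_4d$. At the other points with $|x|\le\ell$, \eqref{eq:g0} gives $|g_0|\le(C_2+2C_4)d$. Any integer $M>C_2+2C_4+4$ is suitable.
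\end{proof}

For $\lambda>0$, define the random set
\[
\mathcal B(\lambda,h,d):=\{s:\ |\nabla X(s)|\le\lambda,\ |X(s)|\le2M\lambda d,\ s\text{ has an $(h,d)$-gap}\}.
\]

\begin{lemm}\label{lem:prob}
Under Assumptions~\ref{a:smooth} and~\ref{a:dens}, for every square $Q$ of side $\eps$ parallel to the axes and every $d\in\mathcal D_h$,
\[
\E\,\nu\big(Q\cap\mathcal B(\lambda,h,d)\big)\le CL\,\eps^2\lambda^3d\,\kappa_d^{-\vartheta}.
\]
\end{lemm}

\begin{proof}
There is a bounded number of strips, so it suffices to treat one of them, say in the first family. After division by $\eps$, it is a translate of a strip as in Lemma~\ref{lem:strip}, with $\eta=d/\eps$ and $N=\ell/\eps$. Thus $\eta N=\kappa_d$. For a Borel function $\Psi\ge0$ vanishing outside $[-2,2]$, the change of variables $(X_1,X_2)=(-bX_2,X_2)$ gives
\begin{equation}\label{eq:density}
\E\big[\I{|\nabla X(s)|\le\lambda,\ |X(s)|\le2M\lambda d}\Psi(b(s))\big]\le4ML\lambda^3d\int_{-2}^2\Psi .
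\end{equation}
If $\beta=2$, then $k=1$. Take for $\Psi$ the indicator of the exceptional set in Lemma~\ref{lem:strip}(b), and integrate over $s\in Q$.

Now let $X$ be stationary. Seen from $s$, the strip is a function of $X(s+\cdot)$, whose law does not depend on $s$, and the lattice is $\mathbb L-s$. When $s$ is uniform on $Q$, this lattice is a uniform translate of $\eps\Z^2$. By Fubini's theorem and Lemma~\ref{lem:strip}(a), the expected area is at most $\eps^2$ times the left side of \eqref{eq:density} at $s=0$.
\end{proof}

Let $w$ be good and nonempty, with $h\ge C_1\eps$. Suppose that, for each $d\in\mathcal D_h$, every $s\in S\cap T$ with $|g_0(s)|\le2Md$ has its strips of one sign in $T$. A point $s$ of the set $A$ of Lemma~\ref{lem:compare} has $|g_0(s)|\le4\eps$. So either $|g_0(s)|\le Md_*$, or $Md<|g_0(s)|\le2Md$ for some $d\in\mathcal D_h$. In the second case, Lemma~\ref{lem:pin} with $s'=s$ shows that $s$ has a gap. Hence, for all compatible $g$ simultaneously,
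\begin{equation}\label{eq:area}
\nu(A)\le Cd_*h+\sum_{d\in\mathcal D_h}V_{w,d},\qquad
V_{w,d}:=\nu\{s\in S:|g_0(s)|\le2Md,\ s\text{ has an $(h,d)$-gap}\}.
\end{equation}
If $|\nabla X|\le\lambda$ on $S$, the set defining $V_{w,d}$ is contained in $\mathcal B(\lambda,h,d)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants may now also depend on $t$ and $L$. Let $K:=1+\|X\|_{\beta,[-t-3,t+3]^2}$. For $\tau\in(0,1)$, let $\Omega_\tau$ be the event on which
\begin{itemize}
\item $K\le1/\tau$, and $|X|+|\nabla X|\ge\tau$ on $T$;
\item $|X|+|X_i|\ge\tau$ on the sides of $T$ parallel to the $i$th axis, for $i=1,2$;
\item $|X|\ge\tau$ at the vertices of $T$.
\end{itemize}
Let $1\le R\le1/\tau$, and cover $T$ and $\partial T$ by $\tau$-nets with $O(\tau^{-2})$ and $O(\tau^{-1})$ points. On $\{K\le R\}$, a failure of one of the first two conditions forces the corresponding sum to be at most $CR\tau$ at a point of the net. The density bound, applied at these points and at the vertices, gives
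\begin{equation}\label{eq:omega}
\P(\Omega_\tau^c)\le\P(K>R)+CR^3\tau .
\end{equation}
So $\P(\Omega_\tau)\to1$ as $\tau\to0$, uniformly over the families in the statement. In particular, Assumption~\ref{a:reg} holds. We shall prove that
\begin{equation}\label{eq:goal}
\E\big[|\hat P_\beta-P|\,\mathbf 1_{\Omega_\tau}\big]\le C\eps^r\qquad(\eps\le\eps_0),
\end{equation}
where from now on $C$, $c$ and $\eps_0$ may depend on $\tau$. The bound in probability then follows from Markov's inequality. The almost sure bound follows by dividing \eqref{eq:goal} by $a_n\eps_n^r$ and summing over $n$.

By \eqref{eq:bad}, on $\Omega_\tau$ all active windows have $h\ge c$. By Lemma~\ref{lem:tree}, it suffices to treat one such window $w$, on the event $\Omega'\subset\Omega_\tau$ that it is good and nonempty. We have $d_*\le C\eps^r$. Also $\ell\to0$ and $\eps/\ell\to0$, uniformly in $d\in\mathcal D_h$.

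\emph{The strips lie in $T$.} Let $s\in z+[-3h/2,3h/2]^2$ be within $10\eps$ of $T$, with $|g_0(s)|\le2Md$. Its strips lie within $O(\ell^2+\eps)$ of the points $s+(x,b(s)x)$ with $\ell/2\le|x|\le\ell$. They are contained in $T$ unless $s$ is within $10\ell$ of a side. In that case, since $|X(s)|\le C\eps$, the point $s$ is at distance at least $c$ from the vertices, and the direction $(1,b(s))$ makes an angle at least $c$ with that side. For one sign of $x$, the points $s+(x,b(s)x)$ are then inside $T$, at distance at least $c\ell-10\eps$ from $\partial T$. So, for small $\eps$, the strips of one sign lie in $T$.

\emph{The area term.} We may therefore use \eqref{eq:area}. Lemma~\ref{lem:prob} with $\lambda=1/\tau$, together with \eqref{eq:sum}, shows that the right side of \eqref{eq:area} has expectation at most $Cd_*$ on $\Omega'$.

\emph{The boundary term.} Let $\delta$ be the supremum of $|g_0|$ on $A\cap\partial T$ over all compatible $g$, with $\delta=0$ if these sets are empty. Then $\delta\le4\eps$. The derivative of $X$ along $\partial T$ is at least $\tau/2$ in absolute value where $|X|\le\tau/2$, so $\Ha(A\cap\partial T)\le C\delta$.

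Suppose that $\delta>Md$ for some $d\in\mathcal D_h$, and choose $g$ and $s'\in A\cap\partial T$ with $Md<|g_0(s')|\le4\eps$. Because $|\partial_2g_0|\ge2/3$, the set
\[
\{s:|s-s'|\le10\eps,\ |g_0(s)|\le d\}
\]
has area at least $\eps d$. Since $10\eps\le\ell$, Lemma~\ref{lem:pin} shows that each of its points has an $(h,d)$-gap. Let $T^\partial$ be the $10\eps$-neighborhood of $\partial T$. Summing over dyadic scales, we obtain on $\Omega'$
\[
\delta\le Md_*+\sum_{d\in\mathcal D_h}Md\,\I{\delta>Md}
\le Md_*+\frac M\eps\sum_{d\in\mathcal D_h}\nu\big(T^\partial\cap\mathcal B(1/\tau,h,d)\big).
\]
The set $T^\partial$ is covered by $C/\eps$ squares of side $\eps$. By Lemma~\ref{lem:prob} and \eqref{eq:sum}, the right side has expectation at most $Cd_*$. Inserting both terms in \eqref{eq:compare} proves \eqref{eq:goal}.
\end{proof}

For the lower bounds we isolate a perturbation that changes the perimeter but not the image.

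\begin{lemm}\label{lem:hidden}
Let $X=Y'+a\xi\varphi$, where $a>0$, $|\varphi|\le2$ on $T$, and $\xi$ has density at least $1/5$ on $[-1,1]$. Suppose that $Y'$, $\varphi$ and an event $G$ of probability at least $p$ are measurable with respect to a $\sigma$-field independent of $\xi$. Suppose that, on $G$,
\begin{enumerate}
\item[(a)] $\varphi$ vanishes on $\Gr\setminus\Gr'$, for a deterministic set $\Gr'\subset\Gr$;
\item[(b)] the perimeter has derivative at most $-a/2$ with respect to $\xi\in[-1,1]$.
\end{enumerate}
If each $X(s)$ has density at most $L'$, and $L'a\,\#\Gr'\le p/50$, then every estimator satisfies $\P(|\tilde P-P|\ge a/4)\ge p/10$.
\end{lemm}

\begin{proof}
Let $G'$ be the part of $G$ on which $|Y'|>2a$ throughout $\Gr'$. On $(G\setminus G')\cap\{|\xi|\le1\}$, some point of $\Gr'$ has $|X|\le4a$. Hence $\frac25\P(G\setminus G')\le8L'a\,\#\Gr'$, and so $\P(G')\ge p/2$. On $G'$ the image does not depend on $\xi\in[-1,1]$. By (b), the error is at least $a/4$ on a subset of $[-1,1]$ of length at least one.
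\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Constants may depend on $t$ and on the Gaussian fields involved. We use two facts about a $C^2$ stationary Gaussian field $X$ with a nonzero spectral density and Cameron--Martin space $H$.

First, $H$ is dense in $C^2(T)$. Indeed, a functional on $C^2(T)$ that annihilates $H$ is a compactly supported distribution whose Fourier transform vanishes on a set of positive measure, so it is zero. The support of a Gaussian measure on a separable Banach space is the mean plus the closure of $H$ \citep[Chapter~3]{bogachev}. Hence every ball of $C^2(T)$ has positive probability.

Second, let $f_1,\dots,f_n\in H$ have Gram matrix $\Gamma\preceq I$. Then we may write $X=Y+\sum_i\xi_if_i$, with independent standard normal $\xi_i$ that are independent of $Y$. To see this, add an independent $\mathcal N(0,I-\Gamma)$ vector to the Paley--Wiener integrals of the $f_i$, and call the result $(\xi_i)$. Then $\operatorname{Cov}(X(s),\xi_i)=f_i(s)$, so $Y:=X-\sum_i\xi_if_i$ is uncorrelated with $(\xi_i)$.

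Let $F(s):=s_1+s_2+t$. Its zero set in $T$ joins $(0,-t)$ to $(-t,0)$. We fix a small $\delta>0$, and then a small $c_0>0$.

\emph{Cases (i) and (ii).} Choose a smooth $\psi:\R^2\to[0,1]$, equal to $1$ on $[-2,2]^2$ and supported in $[-3,3]^2$. In this proof, let
\[
\ell:=\eps^{2/(\beta+1)},\qquad a:=c_0\ell^\beta=c_0\eps^r,\qquad\psi_z:=\psi((\cdot-z)/\ell).
\]
In both cases we shall have
\[
X=Y+a\sum_{z\in\mathcal Z}\xi_z\psi_z ,
\]
where the $\xi_z$ are independent, identically distributed, and independent of $(Y,\mathcal Z)$.

In case (i), let $Y$ be Gaussian with covariance $\exp(-|s|^2)$. Let $\mathcal Z$ be an independent uniform translate of $\ell\Z^2$, and let the $\xi_z$ be uniform on $[-1,1]$. The added field is stationary and independent of $Y$, and its $C^2$ norm and its $\|\cdot\|_{\beta}$ norm are at most $Cc_0$. So $X$ is stationary and satisfies Assumptions~\ref{a:smooth}--\ref{a:mom} uniformly in $\eps$.

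In case (ii), let $\mathcal Z:=\ell\Z^2\cap[-t-1,t+1]^2$. The spectral hypothesis bounds the norm of $H$ by a multiple of the Sobolev norm of order $\beta+1$. By bounded overlap of the supports, and interpolation between integer orders,
\[
\Big\|a\sum_z\theta_z\psi_z\Big\|_H\le Ca\ell^{-\beta}\Big(\sum_z\theta_z^2\Big)^{1/2}=Cc_0\Big(\sum_z\theta_z^2\Big)^{1/2}
\]
for all real $\theta_z$. For small $c_0$, the second fact gives the decomposition, with standard normal $\xi_z$. Any subsum of $a\sum_z\xi_z\psi_z$ has $C^2$ norm at most $Cc_0\ell^{\beta-2}\max_z|\xi_z|$, which tends to zero in probability because $\beta>2$. Its supremum norm is $o_\P(\ell)$.

When $\|Y-F\|_{C^2(T)}\le\delta$, the field $Y$ has a unique zero on the bottom side of $T$. Let $z^*$ be a point of $\mathcal Z$ nearest to that zero; otherwise let $z^*$ be a point of $\mathcal Z$ nearest to $(0,-t)$. Put $\xi:=\xi_{z^*}$, $\varphi:=\psi_{z^*}$ and $Y':=X-a\xi\varphi$. Since $z^*$ is a function of $(Y,\mathcal Z)$, the variable $\xi$ is independent of $Y$, $\mathcal Z$ and the other coefficients. Define
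\[
G:=\big\{\|Y-F\|_{C^2(T)}\le\delta,\ \|Y'-Y\|_{C^2(T)}\le\delta,\ \sup\nolimits_T|Y'-Y|\le\ell/10\big\}.
\]
By the first fact, applied to $Y$ in case (i) and to $X$ in case (ii), $\P(G)\ge p>0$ for small $\eps$, with $p$ independent of $c_0$.

On $G$, and for $|\xi|\le1$, we have $\|X-F\|_{C^2(T)}\le3\delta$. In the band $-t\le y\le-t+4\ell$, the zero set of $X$ is a graph $x=\chi(y,\xi)$, with $\partial_\xi\chi=-a\varphi/X_1$. Above the band, $X$ does not depend on $\xi$. Put $\Theta:=\partial_y\chi/\sqrt{1+(\partial_y\chi)^2}$. An integration by parts gives
\[
\frac{\mathrm dP}{\mathrm d\xi}=\int_{-t}^{-t+4\ell}\Theta\,\partial_y\partial_\xi\chi\dd y
=-(\Theta\,\partial_\xi\chi)\big|_{y=-t}-\int_{-t}^{-t+4\ell}\partial_y\Theta\,\partial_\xi\chi\dd y .
\]
The last integral is $O(a\ell)$. At the lower endpoint of the graph, $\varphi=1$, $X_1=1+O(\delta)$ and $\Theta=-1/\sqrt2+O(\delta)$. So the derivative is at most $-a/2$. Finally, let $\Gr'$ be the set of grid points in the band. Then $a\,\#\Gr'\le Ca\ell/\eps^2=Cc_0$, and Lemma~\ref{lem:hidden} applies for small $c_0$.

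\emph{Case (iii).} Choose $\varphi\in H$ with $\|\varphi-1\|_{C^2(T)}\le\delta$, and put $a:=c_0\eps^2$. For small $\eps$, the second fact gives $X=Y'+a\xi\varphi$. The probability of $G:=\{\|Y'-F\|_{C^2(T)}\le\delta\}$ is bounded below, independently of $c_0$, as $\eps\to0$. The zero set of $F+\theta$ has length $\sqrt2(t-\theta)$ for small $\theta$. It crosses $\partial T$ transversally and avoids the vertices. The derivative at $\theta=0$ of the length of $T\cap\{f+\theta\varphi=0\}$ is therefore continuous in $(f,\varphi)\in C^2(T)^2$ near $(F,1)$, where it equals $-\sqrt2$. So condition (b) holds on $G$ for small $\delta$. With $\Gr':=\Gr$ we have $a\,\#\Gr'\le Cc_0$, and Lemma~\ref{lem:hidden} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Constants may depend on $L$ and on the moments in Assumption~\ref{a:mom}, but not on $t$. Let $K_w:=1+\|X\|_{\beta,z+[-3,3]^2}$. We use the following observation. If $0\le V\le V_0$ for a constant $V_0$, and $\E[V\I{K_w\le R}]\le\theta V_0R^3$ for all $R\ge1$, then
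\begin{equation}\label{eq:interp}
\E V\le CV_0\theta^\vartheta .
\end{equation}
Indeed, the event $\{R/2<K_w\le R\}$ contributes at most $V_0(\theta R^3)^\vartheta\,\P(K_w>R/2)^{1-\vartheta}$, which is summable over dyadic $R$.

Call $w$ \emph{inner} if $z+[-5h,5h]^2$ does not meet $\partial T$, and \emph{outer} otherwise. This square contains the square $S^*$ of each parent of $w$. At scale $h$ there are at most $C(1+t)^2h^{-2}$ inner windows and at most $C(1+t)h^{-1}$ outer ones. We apply \eqref{eq:bad} to a bad parent; the resulting bounds are trivial when $h=1$.

If $w$ is inner and active, then $|\nabla X|\le CK_wh$ on $S^*$ and $|X(z)|\le CK_wh^2$. So $\P(w\text{ active},K_w\le R)\le CR^3h^4$. If $w$ is outer and active, then $|X(z)|$ and $\min_i|X_i(z)|$ are at most $CK_wh$, and the same probability is at most $CR^3h^2$. By \eqref{eq:interp},
\[
\P(w\text{ active})\le Ch^{4\vartheta}\quad(w\text{ inner}),\qquad
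\P(w\text{ active})\le Ch^{2\vartheta}\quad(w\text{ outer}).
\]

We now bound the mean of \eqref{eq:tree}; sums over $h$ are dyadic. Since $D(w)\le C\eps$, the outer windows contribute at most
\[
C(1+t)\eps\sum_hh^{2\vartheta-1}\le C(1+t)\eps .
\]
Since $D(w)\le Ch$, the inner windows with $h<C_1\eps$ contribute at most
\[
C(1+t)^2\sum_{h<C_1\eps}h^{4\vartheta-1}\le C(1+t)^2\eps^2 .
\]

Let $w$ be inner with $h\ge C_1\eps$. Then $A$ misses $\partial T$, and the relevant strips lie in $S^*\subset T$, so \eqref{eq:area} applies. Let $V$ equal $V_{w,d}$ if $w$ is active, good and nonempty, and $0$ otherwise. By \eqref{eq:basic}, $V\le Cdh$. Lemma~\ref{lem:prob} with $\lambda=CRh$ gives
\[
\E[V\I{K_w\le R}]\le Ch^2(Rh)^3d\,\kappa_d^{-\vartheta}=C\,dh\,R^3h^4\kappa_d^{-\vartheta}.
\]
By \eqref{eq:interp}, $\E V\le C\,dh\,h^{4\vartheta}\kappa_d^{-\vartheta^2}$. Combining this with \eqref{eq:compare}, \eqref{eq:area} and \eqref{eq:sum}, we find that $w$ contributes at most $Ch^{4\vartheta}d_*=Ch^{4\vartheta+1-r}\eps^r$. All such windows together contribute at most
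\[
C(1+t)^2\eps^r\sum_hh^{4\vartheta-1-r}.
\]
The sum converges because $4\vartheta>3$ and $r<2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
By Theorem~\ref{thm:L1}, at each level the mean absolute error divided by $\sqrt{\nu(T_n)}$ is $O(n\eps_n^r+\eps_n)$, which tends to zero. Slutsky's theorem completes the proof.
\end{proof}

\section*{Discussion}

On a fixed square, the best possible error for $P_X^T(u)$ has order $\eps$ under regularity alone, and order $\eps^{2\beta/(\beta+1)}$ under Assumptions~\ref{a:smooth} and~\ref{a:dens}. For rates of this second kind, the obstruction in Theorem~\ref{thm:lower}(i)--(ii) is the position of the points where the level curve leaves $T$. It does not exclude faster rates for curves that stay in the interior, such as those known for smooth functionals under random sampling \citep{kim}. For the same reason, we do not claim that the condition on $\eps_n$ in Corollary~\ref{cor:clt} is necessary.

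The estimator requires the smoothness $\beta$ as an input, although $\beta=2$ is always a valid choice. It is defined through a feasibility problem over a class of functions, and we have not studied its numerical implementation or its finite-sample behavior. Stationarity enters only in Lemma~\ref{lem:prob}, and we do not know whether it can be dropped when $\beta>2$. An extension to surfaces in higher dimensions would need a version of Lemma~\ref{lem:strip}(a) that allows degenerate Hessians.

\end{document}
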